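\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\title{Statistical properties of homoclinic bursting: a proof of the uniform distribution hypothesis for the PRV map with large twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The statistics of homoclinic bursts have been computed from the two-dimensional Pacifico--Rovella--Viana (PRV) map by assuming that its phases are independent and uniformly distributed.
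This study proves that hypothesis for the deterministic map on a trapping disc, as the twist $b$ tends to infinity.
For saddle index $a<1/2$ and every sufficiently large $b$, the map has a unique absolutely continuous invariant probability measure.
This measure mixes exponentially, governs almost every orbit, and converges to the stationary law of the randomized map at a polynomial rate in $b$.
For $a\ge1/2$, the randomized statistics hold up to time $b^\gamma$ whenever $(2a-1)\gamma<1$.
For every $a>1/2$, stable periodic orbits show that the all-time result fails.
The study also corrects the published variance formula, which explains a previously unexplained estimation bias, and gives a consistent estimator of $a$ that needs no empirical correction.
\end{abstract}

\section{Introduction}\label{sec:intro}
An orbit homoclinic to a saddle-focus produces long quiet phases interrupted by bursts, and it is one of the basic mechanisms of extreme events~\cite{Sh65,FS19}.
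Nakagawa~\cite{N25} proposed the PRV map, a return map near such an orbit, as a model for burst statistics.
That work gives formulae for the mean and variance of logarithmic burst heights, a log-normal approximation, and an estimator of the saddle index $a$.

These results rest on the \emph{uniform distribution hypothesis} of~\cite{NA14,N15}, which replaces the deterministic phases of the map by independent uniform random variables.
In~\cite{N25} the hypothesis is supported by a histogram.
The estimator also has a systematic bias, which is removed there by a fitted factor $1.08$ of unknown origin.

Rigorous work on infinite-modal maps has mainly concerned one-dimensional reductions.
Pacifico, Rovella and Viana~\cite{PRV} proved chaotic behavior for a set of parameters of positive measure, and Ara\'ujo and Pacifico~\cite{AP} constructed physical measures for those parameters.
Takahasi and Wang~\cite{TW} treated related circle maps with logarithmic singularities.
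All these results exclude parameters.
For three-dimensional flows, Ovsyannikov and Shilnikov~\cite{OS87,OS91} showed that stable periodic orbits appear densely near saddle-focus loops when $1/2<a<1$, and are absent when $a<1/2$.
We know of no earlier proof of the hypothesis.

This study proves the hypothesis for the two-dimensional map and for \emph{all} large values of the twist $b$.
The second dimension helps: for large $b$ the map is many-to-one, and it expands area outside a thin strip.
We use an idea from Tsujii's theory of virtually expanding maps~\cite{Ts}, in which transversality between different preimages makes the transfer operator quasi-compact on a Sobolev space; see also~\cite{An}.
Tsujii's theorem concerns a fixed smooth self-covering of a closed manifold.
Here the map is singular along a line and the estimates must be uniform in $b$, so we prove them directly.
The transversality estimate uses the integration by parts behind the div--curl lemma~\cite{Mu}.
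The comparison with the randomized map follows the strong norm--weak norm scheme of Keller and Liverani~\cite{KL}.

The paper proceeds as follows.
Section~\ref{sec:map} defines the map, and Section~\ref{sec:results} states the main results.
Section~\ref{sec:operator} estimates the transfer operator, and Section~\ref{sec:proofs} proves the main results.
Section~\ref{sec:estim} treats the height distribution and parameter estimation.
Section~\ref{sec:concl} lists what remains open.

\section{The PRV map}\label{sec:map}
This section fixes the setting.
Let $p=(x,z)$ and $o=(\tilde x,0)$, and let $(r,\vartheta)$ be polar coordinates about $o$.
As in~\cite{N25}, the homoclinic loop is unsplit, that is, $\tilde z=0$.
The PRV map is
\begin{equation}\label{eq:T}
T(p)=o+x\Bigl(\frac{|z|}{h}\Bigr)^{a}\bigl(\cos\theta,\ \sgn(z)\sin\theta\bigr),
\qquad \theta=b\log\frac{|z|}{h}+\phi ,
\end{equation}
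where $0<a<1$, $b>0$, and $h,\tilde x>0$.
We write $p_n=T^n(p_0)$ and call $\theta_n$ the phase.
For $x>0$, the image has polar coordinates $r'=x(|z|/h)^a$ and $\vartheta'=\sgn(z)\theta$.

We assume throughout that there is a trapping disc:
\begin{equation}\label{eq:trap}
\max_{D}\,x(|z|/h)^a<R<\tilde x,\qquad D=\{r\le R\}.
\end{equation}
This condition does not involve $b$ or $\phi$.
For any $a$, it holds with $R=\tilde x/2$ if $(\tilde x/2h)^a<1/3$.
For the values $\tilde x=1/2$, $h=1$ of~\cite{N25}, it holds with $R=0.49$ for all $a\ge0.55$.
Indeed, the maximum of $x|z|^a$ over $\{r\le1/2\}$ is attained at $\cos\vartheta=1/(1+a)$, decreases with $a$, and is below $0.485$ at $a=0.55$.

Dividing all lengths by $h$, we take $h=1$ until Section~\ref{sec:estim}.
Condition~\eqref{eq:trap} at the point $(\tilde x,R)$ then gives $R<\tilde x<1$.
On $\{x>0,\ z\neq0\}$ the map is a local diffeomorphism, with
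\begin{equation}\label{eq:jac}
|\det DT|=b\,x\,|z|^{2a-1}.
\end{equation}
Almost every orbit in $D$ therefore avoids $z=0$.
The transfer operator
\[
\cP f(p')=\sum_{T(p)=p'}\frac{f(p)}{|\det DT(p)|}
\]
sends the density of $p_n$ to that of $p_{n+1}$.

\section{Theoretical results}\label{sec:results}
This section introduces the randomized map and states the sense in which it describes $T$.
Constants $C,c>0$ never depend on $b$, $\phi$ or the time $n$.

\subsection{Randomized PRV map}
The randomized PRV (R-PRV) map of~\cite{N25} is the Markov chain on $D$ in which the new radius is $x|z|^a$ and the new angle is uniform and independent of the past.
Its transfer operator is $K=\Pi\cP$, where $\Pi$ averages over $\vartheta$.
The operator $K$ does not depend on $b$ or $\phi$.

\begin{lemma}\label{lem:harris}
The R-PRV map has a unique stationary law, which has a density $\rho_*$.
There is $\lambda<1$ such that, for $g$ supported in $D$,
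\[
\Bigl\|K^ng-\rho_*\int g\Bigr\|_{L^1}\le C\lambda^n\int\bigl(1+\bigl|\log|z|\bigr|\bigr)|g| .
\]
\end{lemma}

\begin{proof}
We use Harris' theorem in the following form~\cite{HM}.
Suppose that a Markov kernel $P$ satisfies $PV\le aV+C$ with $V\ge0$ and $a<1$, and that on each set $\{V\le M\}$ it dominates a fixed nonzero measure.
Then $P$ has a unique invariant probability $\nu$, and $\|mP^n-\nu\|_{TV}\le C\lambda^n\int(1+V)\,dm$ for every probability $m$.

After one step, the radius is a Markov chain on $(0,R]$ with
\[
r'=F_r(\vartheta)=(\tilde x+r\cos\vartheta)\,(r|\sin\vartheta|)^a .
\]
The function $V=-\log r$ satisfies the drift condition.
Let $r\ge r_0>0$ and $2r_1=\tilde x r_0^a$.
On $[0,\pi/2]$, the function $F_r$ runs from $0$ to at least $2r_1$, and its derivative is uniformly bounded where $F_r\ge r_1$.
Hence the law of $r'$ dominates a fixed multiple of Lebesgue measure on $[r_1,2r_1]$.

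Apply the theorem to the positive and negative parts of $g$, using $V(r')\le C+|\log|z||$.
The stationary law is absolutely continuous because it is a total variation limit of absolutely continuous laws.
\end{proof}

We denote the stationary R-PRV process by $(p_n^*)$.
It is ergodic, since its stationary law is unique.

\subsection{Validity of the uniform distribution hypothesis}
If $a\ge1/2$, fix any $\gamma>0$ with $(2a-1)\gamma<1$.
Put
\[
e_n=0\quad(a<1/2),\qquad e_n=n\,b^{-\gamma}\quad(a\ge1/2).
\]

\begin{theorem}\label{thm:main}
There are $\alpha,\lambda\in(0,1)$ and $b_0$ such that the following holds for all $b\ge b_0$, all $\phi$ and all $n\ge0$.
Let $p_0$ have a $C^1$ density $f$ supported in $D$, and let $\psi_0,\dots,\psi_k$ be Lipschitz functions.
Then
\begin{align}
\|\cP^nf-\rho_*\|_{L^1}&\le C\,(\lambda^n+b^{-\alpha}+e_n),\label{eq:tv}\\
\Bigl|\E\prod_{i=0}^k\psi_i(p_{n+i})-\E\prod_{i=0}^k\psi_i(p_i^*)\Bigr|&\le C\,(\lambda^n+b^{-\alpha}+e_n),\label{eq:fdd}
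\end{align}
where $C$ may depend on $f$ and the $\psi_i$.
\end{theorem}

The exponent $1/(2a-1)$ has a geometric meaning.
By~\eqref{eq:jac}, the map contracts area only in a strip around $z=0$ whose width is of order $b^{-1/(2a-1)}$.
For $a<1/2$ there is no such strip, and more is true.

\begin{theorem}\label{thm:acip}
Let $a<1/2$.
For all sufficiently large $b$ and all $\phi$, the map $T$ has a unique absolutely continuous invariant probability on $D$.
Its density $\rho_b$ satisfies $\|\rho_b-\rho_*\|_{L^1}\le Cb^{-\alpha}$.
For Lipschitz $\psi$ and bounded $g$,
\[
\Bigl|\int \psi\,(g\circ T^n)\,\rho_b-\int\psi\rho_b\int g\rho_b\Bigr|\le C\lambda^n\|\psi\|_{\rm Lip}\|g\|_\infty ,
\]
where $\lambda<1$ is independent of $b$.
For every $\rho_b$-integrable $g$ and Lebesgue almost every $p_0\in D$, we have $\frac1N\sum_{n<N}g(p_n)\to\int g\rho_b$.
\end{theorem}

The next statement concerns a single observed time series.

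\begin{corollary}\label{cor:avg}
Let $p_0$ have any fixed density on $D$.
Let $F$ be a function of $k+1$ points that is almost surely continuous at $(p_0^*,\dots,p_k^*)$ and satisfies $|F|\le C\sum_i(1+\log^2r_i)$.
Let $b,N\to\infty$, with $N\le b^\gamma$ if $a\ge1/2$.
Then
\[
\frac1N\sum_{n<N}F(p_n,\dots,p_{n+k})\longrightarrow\E F(p_0^*,\dots,p_k^*)\quad\text{in probability}.
\]
\end{corollary}

Since $\theta_n=\sgn(z_n)\vartheta_{n+1}$ modulo $2\pi$, blocks of consecutive phases are distributed in the limit as independent uniform variables.
This is the uniform distribution hypothesis.
Taking indicator functions for $F$ shows that the histograms of heights and of interevent intervals converge to those of the R-PRV map.

The threshold $1/2$ in Theorem~\ref{thm:acip} cannot be raised.
The mechanism is that of~\cite{OS87}, which we verify for the family~\eqref{eq:T}.

\begin{proposition}\label{prop:sink}
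Let $a>1/2$ and fix $\phi$.
For an open and unbounded set of $b$, the map $T$ has an attracting orbit of period two in $D$.
If $a$ is irrational, this set is dense in $(0,\infty)$.
For these $b$, no absolutely continuous measure describes the time averages of almost every orbit.
\end{proposition}

\section{Transfer operator of the PRV map}\label{sec:operator}
This section shows that, after a truncation when $a\ge1/2$, two steps of the transfer operator are the sum of a small operator and a smoothing operator.
We assume $b\ge1$.

\subsection{Function spaces}
Choose $R'\in(R,\tilde x)$ such that $D'=\{r\le R'\}$ is mapped into $D$.
Choose a smooth function $0\le\zeta\le1$, supported in $D'$ and equal to $1$ on $D$.
From now on, $L^1$ norms in the plane are taken over $D'$.
Define
\[
\omega=\min(r,1)^a+\frac1b,\qquad
\|f\|_{L^2_\omega}^2=\int_{\R^2}\omega f^2,\qquad
\|f\|_{L^\infty_\omega}=\operatorname*{ess\,sup}\omega|f| .
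\]
On $D'$ we have $1/\omega\le\min(b,|x-\tilde x|^{-a})$.
Therefore
\begin{equation}\label{eq:weight}
\int_{D'\cap\{|z|<t\}}\frac1\omega\le Ct,\qquad
\int_{D'}\bigl(1+\bigl|\log|z|\bigr|\bigr)^4|f|\le C\|f\|_{L^2_\omega}.
\end{equation}

For a small $\alpha>0$, chosen below, let $B$ be the real interpolation space~\cite{BL} between $L^2_\omega$ and $H^1=H^1(\R^2)$, with norm
\[
\|f\|_B=\sup_{t>0}\ t^{-\alpha}\inf_{f=f_0+f_1}\bigl(\|f_0\|_{L^2_\omega}+t\|f_1\|_{H^1}\bigr).
\]
It is a Banach space, and $c\|f\|_{L^2_\omega}\le\|f\|_B\le C\|f\|_{H^1}$.
Two rules follow directly from the definition.
\begin{itemize}
\item[(I1)] An operator with norms $A_0$ on $L^2_\omega$ and $A_1$ on $H^1$ has norm at most $A_0^{1-\alpha}A_1^\alpha$ on $B$.
\item[(I2)] An operator with norms $A_0$ from $L^2_\omega$ and $A_1$ from $H^1$ into a normed space has norm at most $A_0^{1-\alpha}A_1^\alpha$ from $B$ into that space.
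\end{itemize}
In particular, multiplication by a bounded Lipschitz function is bounded on $B$.

Take a smooth dyadic partition $\chi_j(z)\ge0$, $j\ge0$.
Here $\chi_j$ is supported in $2^{-j-1}\le|z|\le2^{-j+1}$ and satisfies $|\chi_j'|\le C2^j$.
The partial sums $\sum_{j\le J}\chi_j$ are at most $1$, and they equal $1$ on $2^{-J}\le|z|\le1$.
Put
\[
L_jf=\cP(\zeta\chi_jf),\qquad L=\sum_{j\le J}L_j .
\]
If $a<1/2$, we take $J=\infty$, so that $L=\cP$ on functions supported in $D$.
If $a\ge1/2$, we fix $\gamma_1>\gamma$ with $(2a-1)\gamma_1<1$ and take $J=\lceil\gamma_1\log_2b\rceil$.
In both cases $L$ is positive, does not increase the $L^1$ norm, and produces functions supported in $D$.

\subsection{One-step estimates}
\begin{lemma}\label{lem:one}
There is $\kappa>0$ such that, for $0\le j\le J$,
\begin{gather*}
\|L_j\|_{L^\infty_\omega}\le C2^{-2\kappa j},\qquad
\|L_j\|_{L^2_\omega}\le C2^{-\kappa j},\\
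\|L_j\|_{H^1}\le C2^{4j},\qquad
\|\partial_\vartheta L_jf\|_{L^2}\le C2^{4j}b^{-1}\|f\|_{H^1},
\end{gather*}
with $C$ independent of $j$.
\end{lemma}

\begin{proof}
The preimages $p_k^\pm=(x,z)$ of the point $(r',\vartheta')$ are given by
\begin{equation}\label{eq:pre}
z=\pm\exp\frac{\pm\vartheta'-\phi+2\pi k}{b},\qquad x=r'|z|^{-a},\qquad k\in\Z .
\end{equation}
By~\eqref{eq:jac},
\begin{equation}\label{eq:Lj}
L_jf=\frac1b\sum_{\pm,k}(\Phi_jf)(p_k^\pm),\qquad \Phi_j=\zeta\chi_j\,x^{-1}|z|^{1-2a}.
\end{equation}
For each sign, the values of $\log x$ form an arithmetic progression with step $2\pi a/b$.
Thus at most $Cb$ preimages lie in $D'$, and those with the same sign have $x$-coordinates at least $c/b$ apart.
Summing over the preimages in $D'$ gives
\[
\sum\frac1{\omega(p_k^\pm)}\le Cb+C\sum_{1\le i\le Cb}(i/b)^{-a}\le Cb .
\]
On the support of $L_jf$ we have $c2^{-aj}\le r'\le C2^{-aj}$.
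Hence
\[
\omega L_j(1/\omega)\le C2^{-(1-2a)j}\bigl(2^{-a^2j}+b^{-1}\bigr)
=C\bigl(2^{-(1-a)^2j}+2^{(2a-1)j}b^{-1}\bigr)\le C2^{-2\kappa j}.
\]
For $a<1/2$, we take $2\kappa=1-2a$.
For $a\ge1/2$, we use $b^{-1}\le C2^{-j/\gamma_1}$ and take $2\kappa=\min\{(1-a)^2,\ \gamma_1^{-1}-(2a-1)\}$.
This proves the first bound.
The second follows from the Cauchy--Schwarz inequality $|L_jf|^2\le L_j(1/\omega)\,L_j(\omega f^2)$.

Next, $|\Phi_j|\le C2^j$ and $|\nabla\Phi_j|\le C2^{2j}$.
By~\eqref{eq:pre}, the Cartesian derivative of each inverse branch is at most $C2^j$, and its derivative in $\vartheta'$ is at most $C/b$.
Differentiate~\eqref{eq:Lj} and apply the Cauchy--Schwarz inequality to its $O(b)$ terms:
\[
|L_jf|^2+|\nabla L_jf|^2+b^2|\partial_\vartheta L_jf|^2
\le C2^{6j}\,\frac1b\sum\bigl(f^2+|\nabla f|^2\bigr)(p_k^\pm).
\]
The sum runs over preimages in the support of $\Phi_j$, where $1/b\le C2^j/|\det DT|$.
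Integration and a change of variables give the last two bounds.
\end{proof}

Fix $\alpha>0$ with $(\kappa+4)\alpha\le\kappa/2$, and also $\alpha\le\gamma_1/2$ if $a\ge1/2$.
Rule (I1) gives
\begin{equation}\label{eq:LjB}
\|L_j\|_B\le C2^{-\kappa j/2}.
\end{equation}
Thus $L$ is bounded on $B$ and on $L^\infty_\omega$, uniformly in $b$.
Since $\omega$ is radial, $\Pi$ is an orthogonal projection in $L^2_\omega$.
Also $\|(1-\Pi)u\|_{L^2}\le\|\partial_\vartheta u\|_{L^2}$.
Applying (I2) to $(1-\Pi)L_j$ and summing over $j$, we obtain
\begin{equation}\label{eq:close}
\|(1-\Pi)Lf\|_{L^2_\omega}\le Cb^{-\alpha}\|f\|_B .
\end{equation}

\subsection{Transversality of preimages}\label{subsec:cone}
Estimate~\eqref{eq:close} shows that $L$ damps angular oscillations.
We now show that it also damps rapid radial oscillations, because different preimages carry them into different directions.

Fix $j_0$, take $b$ so large that $J\ge j_0$, and put $U=\sum_{j\le j_0}L_j$.
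Constants in this subsection may depend on $j_0$.
The function $Uf$ depends only on the values of $f$ on a compact subset of $\{z\ne0\}$, and it is supported in a fixed annulus around $o$.
We may therefore regard $U$ as acting on functions on the cylinder
\[
\cC=\R\times(\R/2\pi\Z),\qquad\text{with coordinates }(s,\vartheta)=(\log r,\vartheta).
\]
On those compact sets, the planar and cylindrical norms are equivalent, uniformly in $b$.
Thus $U$ is uniformly bounded on $L^1$, $L^2$, $L^\infty$ and $H^1$ of $\cC$.

Let $(\xi,m)\in\R\times\Z$ be the Fourier variables on $\cC$.
For $0<\delta<1$, let $\Gamma_1,\Gamma_2,\Gamma_3$ be the Fourier projections onto the respective sets
\[
\{|m|>\delta|\xi|\},\qquad
\{|m|\le\delta|\xi|,\ |\xi|\ge1/\delta\},\qquad
\{m=0,\ |\xi|<1/\delta\}.
\]
These sets partition $\R\times\Z$.

\begin{lemma}\label{lem:cone}
For each $d\in(0,1)$ there is $C_d$ such that
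\[
\|U\Gamma_2\|^2_{L^2(\cC)}\le C(d+b^{-1})+C_d\,\delta ,
\]
where $C$ is independent of $d$, and both constants are independent of $\delta$.
\end{lemma}

\begin{proof}
Let $u=\Gamma_2u$ be real, with $\|u\|_{L^2}=1$.
Define $G$ by $\hat G=\hat u/(i\xi)$.
Then
\begin{equation}\label{eq:G}
\partial_sG=u,\qquad \|G\|_{L^2}\le\delta,\qquad\|\partial_\vartheta G\|_{L^2}\le\delta .
\end{equation}

\emph{Step 1: reduction to correlations.}
Put $x_c=\tilde x(a+2)/(2a+2)$.
Take a smooth partition of unity in $x$ whose three members are supported in $\{x\le x_c\}$, $\{|\log(x/x_c)|\le d\}$ and $\{x\ge x_c\}$.
Together with the sign of $z$, it splits $U$ into six pieces.
By symmetry, it suffices to bound a piece $U'$ with $z>0$.
It has the form~\eqref{eq:Lj} with a smooth, compactly supported amplitude $\Phi$, bounded independently of $d$.

Use the coordinates $t=\log x+a\log z$ and $v=\log z$, and write $g=\Phi u$ as a function of $(t,v)$.
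By~\eqref{eq:pre},
\[
U'u(t,\vartheta')=\frac1b\sum_kg\Bigl(t,\frac{\vartheta'-\phi+2\pi k}b\Bigr).
\]
Squaring and integrating gives
\begin{equation}\label{eq:corr}
\|U'u\|_{L^2(\cC)}^2=\frac1b\sum_{l\in\Z}I\Bigl(\frac{2\pi l}b\Bigr),\qquad
I(\tau)=\iint g(t,v)\,g(t,v+\tau)\,dt\,dv .
\end{equation}
We have $|I(\tau)|\le C$, and $I(\tau)=0$ for $|\tau|$ larger than a constant $H$.
For the middle piece, $I(\tau)=0$ when $|\tau|>2d/a$, because $\log x=t-av$.
That piece therefore contributes at most $C(d+b^{-1})$.
For the other two pieces, the terms with $|\tau|<d$ obey the same bound.
It remains to prove, for these two pieces, that
\begin{equation}\label{eq:Itau}
|I(\tau)|\le C_d\,\delta\qquad(d\le|\tau|\le H).
\end{equation}

\emph{Step 2: transversality.}
Regard $s=\log r$ as a function of $(t,v)$.
From $r^2=(x-\tilde x)^2+z^2$ we find
\[
ds=\frac{z^2}{r^2}\bigl(q\,(dt-a\,dv)+dv\bigr),\qquad
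q=\frac{x(x-\tilde x)}{z^2}=e^{-2t/a}\,x^{1+2/a}(x-\tilde x).
\]
Let a superscript $\tau$ denote composition with $(t,v)\mapsto(t,v+\tau)$.
Then $ds\wedge ds^\tau=W_\tau\,dt\wedge dv$, where
\[
W_\tau=\Bigl(\frac{z\,z^\tau}{r\,r^\tau}\Bigr)^2(q-q^\tau).
\]
The function $x^{1+2/a}(x-\tilde x)$ is strictly monotone on each side of $x_c$.
On the support of $\Phi\Phi^\tau$, the numbers $x$ and $x^\tau=xe^{-a\tau}$ are distinct and lie on the same side.
Hence $W_\tau\ne0$ there.
By compactness, the functions $\psi_\tau=\Phi\Phi^\tau/W_\tau$ have $C^1$ norm at most $C_d$ for $d\le|\tau|\le H$.

\emph{Step 3: integration by parts.}
By~\eqref{eq:G}, $dG=u\,ds+(\partial_\vartheta G)\,d\vartheta$, and the last term is $O(\delta)$ in $L^2$ on the support of $\Phi$.
Consequently,
\begin{align*}
I(\tau)=\int\psi_\tau\,u\,u^\tau\,ds\wedge ds^\tau
&=\int\psi_\tau\,dG\wedge dG^\tau+O(C_d\delta)\\
&=-\int G\,d\psi_\tau\wedge dG^\tau+O(C_d\delta).
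\end{align*}
The last equality is Stokes' formula, which extends to $H^1$ functions by density.
The remaining integral is $O(C_d\delta)$, since $G=O(\delta)$ and $dG^\tau=O(1)$ in $L^2$.
This proves~\eqref{eq:Itau}.
\end{proof}

\subsection{Two-step estimates}
\begin{proposition}\label{prop:QS}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all sufficiently large $b$, one can write $L^2=Q+S$ with
\[
\|Q\|_B\le\varepsilon,\qquad \|Sf\|_B+\|Sf\|_{L^\infty_\omega}\le C_\varepsilon\|f\|_{L^1}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:LjB}, we can fix $j_0$ so that $\|L\circ L-U\circ U\|_B\le\varepsilon/3$.
Write $U\circ U=\sum_{i=1}^3U\Gamma_iU$.
Each term is bounded on $L^2_\omega$ and on $H^1$, uniformly in $b$ and $\delta$.

For $i=2$, Lemma~\ref{lem:cone} and (I1) give $\|U\Gamma_2U\|_B\le\varepsilon/3$, if we choose first $d$, then $\delta$, and then $1/b$ small.

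For $i=1$, the frequencies satisfy $1+\xi^2+m^2\le3m^2/\delta^2$.
Lemma~\ref{lem:one} then gives
\[
\|\Gamma_1Uf\|_{H^1(\cC)}\le C\delta^{-1}\|\partial_\vartheta Uf\|_{L^2}\le C(\delta b)^{-1}\|f\|_{H^1}.
\]
By (I1), $\|U\Gamma_1U\|_B\le C(\delta b)^{-\alpha}\le\varepsilon/3$ for large $b$.

For $i=3$, the frequency set is bounded, so $\Gamma_3$ maps $L^1(\cC)$ boundedly into $H^1\cap L^\infty$.
We take $S=U\Gamma_3U$.
\end{proof}

Write $A=L\circ L$.
Let $C_0\ge1$ bound $\|A\|_{L^\infty_\omega}$ for all $b$; this constant does not depend on $\varepsilon$.
If $a\ge1/2$, choose $\beta\in(0,1)$ with $\gamma_1(1-\beta/2)\ge\gamma$, and fix $\varepsilon$ with $\varepsilon^\beta C_0\le1/2$.
If $a<1/2$, fix $\varepsilon=1/2$.
The identities
\begin{equation}\label{eq:duh}
A^n-Q^n=\sum_{k<n}Q^kSA^{n-1-k}=\sum_{k<n}A^{n-1-k}SQ^k
\end{equation}
hold for all $n$.
The first gives the Lasota--Yorke inequality
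\begin{equation}\label{eq:LY}
\|L^nf\|_B\le C2^{-n/2}\|f\|_B+C\|f\|_{L^1}.
\end{equation}
We also need to bound the mass that the truncation discards.

\begin{lemma}\label{lem:strip}
Let $a\ge1/2$ and $\Sigma=D\cap\{|z|<2^{-J}\}$.
For all $n\ge0$,
\[
\int_\Sigma|L^nf|\le Cb^{-\gamma}\bigl(\|f\|_B+\|f\|_{L^\infty_\omega}\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $\|g\|_B+\|g\|_{L^\infty_\omega}\le1$.
Then $\|Q^kg\|_{L^1}+\|Q^kg\|_{L^2_\omega}\le C\varepsilon^k$.
The second identity in~\eqref{eq:duh} therefore gives $\|Q^kg\|_{L^\infty_\omega}\le CC_0^k$.
By~\eqref{eq:weight},
\[
\int_\Sigma|Q^kg|\le C\min\bigl(2^{-J/2}\varepsilon^k,\ 2^{-J}C_0^k\bigr)
\le C2^{-J(1-\beta/2)}(\varepsilon^\beta C_0)^k\le Cb^{-\gamma}2^{-k}.
\]
Apply this to each term in the first identity of~\eqref{eq:duh}, with $g$ a multiple of $f$ or of $SA^{n-1-k}f$.
Summing over $k$ proves the lemma for even powers of $L$.
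For odd powers, replace $f$ by $Lf$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
This section deduces the results of Section~\ref{sec:results} from these estimates, and then constructs the stable periodic orbits.

\subsection{Convergence to the R-PRV map}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:LY}, the functions $L^if$ are bounded in $B$.
By Lemma~\ref{lem:strip}, $\|(\cP-L)L^if\|_{L^1}\le Cb^{-\gamma}$ if $a\ge1/2$.
This quantity vanishes if $a<1/2$.
Telescoping gives $\|\cP^nf-L^nf\|_{L^1}\le Ce_n$.

Similarly, since $L-K=(1-\Pi)L+\Pi(L-\cP)$,
\begin{equation}\label{eq:tele}
L^nf-K^nf=\sum_{i<n}K^{n-1-i}\bigl[(1-\Pi)L+\Pi(L-\cP)\bigr]L^if .
\end{equation}
The terms containing $\Pi(L-\cP)$ contribute at most $Ce_n$ in $L^1$.
The function $(1-\Pi)L^{i+1}f$ has integral zero.
By~\eqref{eq:close}, \eqref{eq:weight} and Lemma~\ref{lem:harris}, its contribution is at most $C\lambda^{n-1-i}b^{-\alpha}$.
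Summing, and applying Lemma~\ref{lem:harris} to $K^nf$, we get
\[
\|L^nf-\rho_*\|_{L^1}\le C(\lambda^n+b^{-\alpha}+e_n).
\]
This proves~\eqref{eq:tv}.

The first expectation in~\eqref{eq:fdd} equals
\[
\int\psi_k\,\cP\bigl(\psi_{k-1}\cdots\cP(\psi_0\,\cP^nf)\bigr).
\]
The second is the same expression with $\cP^nf$ replaced by $\rho_*$ and the other factors $\cP$ replaced by $K$.
In both expressions we may replace the innermost density by $L^nf$, within the stated error.
For $g\in B$ supported in $D$, estimates~\eqref{eq:weight} and~\eqref{eq:close} and the inequality $\alpha\le\gamma_1/2$ give
\[
\|(\cP-L)g\|_{L^1}+\|(K-L)g\|_{L^1}\le Cb^{-\alpha}\|g\|_B .
\]
Now replace each remaining $\cP$ or $K$ by $L$, working from the inside out.
The intermediate functions stay bounded in $B$, and $\cP$ and $K$ do not increase $L^1$ norms.
Each replacement thus costs $O(b^{-\alpha})$, and the two resulting expressions coincide.
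\end{proof}

\subsection{Invariant density for $a<1/2$}
\begin{proof}[Proof of Theorem~\ref{thm:acip}]
Let $g\in B$ be supported in $D$ and have integral zero.
Here $L=\cP$, so~\eqref{eq:tele} gives $\|\cP^kg\|_{L^1}\le C(\lambda^k+b^{-\alpha})\|g\|_B$.
Combining this with~\eqref{eq:LY},
\[
\|\cP^{2k}g\|_B\le C\bigl(2^{-k/2}+\lambda^k+b^{-\alpha}\bigr)\|g\|_B\le\tfrac12\|g\|_B
\]
for a fixed large $k$ and all large $b$.
Applying this to $\cP f-f$ and to differences of densities shows that there is an invariant density $\rho_b$, bounded in $B$ uniformly in $b$.
After increasing $\lambda<1$, it satisfies
\[
\Bigl\|\cP^nf-\rho_b\int f\Bigr\|_B\le C\lambda^n\|f\|_B
\]
for all $f\in B$ supported in $D$.
The choice $f=\psi\rho_b$ gives the decay of correlations, and hence ergodicity.
Letting $n\to\infty$ in~\eqref{eq:tv} gives the bound on $\rho_b-\rho_*$.

By approximation, $\cP^nf\to\rho_b\int f$ in $L^1$ for every $f\in L^1(D)$, which proves uniqueness.
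Finally, let $Z\subset D$ be the set where the time averages of $g$ fail to converge to $\int g\rho_b$.
Birkhoff's theorem gives $\int_Z\rho_b=0$.
Since $D\cap T^{-1}Z=Z$ up to a null set, the area of $Z$ equals $\int_Z\cP^n1_D$, and this tends to zero.
\end{proof}

\subsection{Time averages}
\begin{proof}[Proof of Corollary~\ref{cor:avg}]
By approximation in $L^1$, we may assume that the initial density is $C^1$.
If $a\ge1/2$, we use Theorem~\ref{thm:main} and Lemma~\ref{lem:strip} with a slightly larger admissible exponent, so that $e_{N+k}\to0$.
Products of Lipschitz functions span a dense set of continuous functions on each power of $D$.
Hence~\eqref{eq:fdd} shows that a block of fixed length, starting at any time between $\sqrt N$ and $N$, converges in law to the corresponding block of $(p_n^*)$.

Suppose first that $F$ is bounded.
Cutting the time average into blocks of length $M$ gives
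\[
\limsup\ \E\Bigl|\frac1N\sum_{n<N}F(p_n,\dots)-\E F(p_0^*,\dots)\Bigr|
\le\E\Bigl|\frac1M\sum_{n<M}F(p_n^*,\dots)-\E F(p_0^*,\dots)\Bigr| .
\]
The right side tends to zero as $M\to\infty$, by ergodicity.

For general $F$, let $\Omega$ be the event that the orbit avoids $\Sigma$ up to time $N+k$, with $\Sigma$ empty if $a<1/2$.
On the event that $\Sigma$ has not been visited before time $n$, the law of $p_n$ has density at most $L^nf$.
Lemma~\ref{lem:strip} therefore shows that the probability of $\Omega$ tends to one.
By~\eqref{eq:weight} and~\eqref{eq:LY}, $\E[1_\Omega\log^4r_n]\le C$ for $n\le N+k$.
The same bound holds for the limit process, by Fatou's lemma.
Truncating $F$ at level $\Lambda$ thus changes both $\E F$ and the time average on $\Omega$ by $O(1/\Lambda)$ in mean.
Now let $\Lambda\to\infty$.
\end{proof}

\subsection{Stable periodic orbits for $a>1/2$}
\begin{proof}[Proof of Proposition~\ref{prop:sink}]
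Work where $z>0$ and $\sin\theta>0$, in the coordinates $y=\log x$ and $v=\log z$.
With $\varrho=e^{y+av-y'}$, the derivative of $T$ is
\[
M=\begin{pmatrix}\varrho\cos\theta&\varrho(a\cos\theta-b\sin\theta)\\1&a+b\cot\theta\end{pmatrix},
\qquad\det M=\frac{\varrho\,b}{\sin\theta}.
\]
We look for a cycle $(y_1,v_1)$, $(y_2,v_2)$ with
\[
v_1=\frac{\theta-\phi-2\pi k}b,\qquad v_2=\frac{\tau-\phi-2\pi l}b,\qquad k,l\in\Z,
\]
such that $M_2M_1$ has trace zero.
The unknowns are $(y_1,y_2,\tau,\theta,b)$, and the equations are
\begin{align*}
e^{y_1}-\tilde x&=e^{y_2+av_2}\cos\tau,\\
e^{y_2}-\tilde x&=e^{y_1+av_1}\cos\theta,\\
\sin\tau&=e^{v_1-av_2-y_2},\\
(a\sin\tau+b\cos\tau)(a+b\cot\theta)&=O(\varrho_1+\varrho_2),\\
by_1+b\log\sin\theta+a\theta+(1-a)\phi-\tau&=2\pi(ak-l).
\end{align*}
The fourth is the trace condition multiplied by $\sin\tau$.
Its right side is a continuous function of the unknowns.

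Define $\theta_*(b)\in(\pi/2,\pi)$ by $\cot\theta_*=-a/b$, and put
\[
\Psi(b)=b\log(\tilde x\sin\theta_*)+a\theta_*+(1-a)\phi .
\]
Suppose that $2\pi(ak-l)\to\Psi(b_*)$ along a sequence with $k\to\infty$.
Near the point $X_*=(\log\tilde x,\log\tilde x,0,\theta_*(b_*),b_*)$ we then have $v_1\to-\infty$ and $v_2=av_1+O(1)$, uniformly.
The first four right sides therefore tend to zero uniformly, and $X_*$ solves the limiting system.

This solution is nondegenerate.
The first three equations determine $y_1,y_2,\tau$.
The fourth has nonzero derivative in $\theta$.
The fifth has zero derivative in $\theta$, and its derivative in $b$ is $\log(\tilde x\sin\theta_*)<0$.
By the stability of the Brouwer degree, the full system has solutions that converge to $X_*$ as $k\to\infty$.

At these solutions the trace vanishes, and
\[
\det(M_2M_1)=\frac{b^2\varrho_1\varrho_2}{\sin\theta\sin\tau}
=O\bigl(e^{[a+a^2-(1-a^2)]v_1}\bigr)=O\bigl(e^{(2a-1)(a+1)v_1}\bigr)\to0 .
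\]
The cycle is thus attracting, and it persists for nearby $b$.
It lies in $D$ because both of its points tend to $o$.

If $a$ is irrational, a suitable sequence $(k,l)$ exists for every $b_*>0$.
If $a$ is rational, one exists whenever $\Psi(b_*)\in2\pi\Z$.
Such $b_*$ form an unbounded set, because $\Psi$ is continuous and tends to $-\infty$.
Finally, the basin of the cycle is open, and time averages in it converge to an atomic measure.
\end{proof}

\section{Height distribution and parameter estimation}\label{sec:estim}
This section applies the results to the logarithmic height $w_n=-\log r_n$, with general $h$ restored.
By Corollary~\ref{cor:avg}, the sample mean, variance and distribution function of a deterministic time series converge to those of the stationary R-PRV process.
We compute the latter and omit the stars.

\subsection{Mean, variance and stationary distribution of $\{w_n\}$}
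The R-PRV process satisfies exactly
\begin{equation}\label{eq:w}
w_{n+1}=aw_n+a\eta_n+a\log h-\log x_n,\qquad\eta_n=-\log|\sin\vartheta_n| .
\end{equation}
The linear recursion of~\cite{N25} replaces $x_n$ by $\tilde x$.
We now bound the effect of this replacement.
Let $\bar r\le R$ be the essential supremum of $r_n$, and put
\[
\mu=\frac{a\log(2h)-\log\tilde x}{1-a},\qquad
\sigma^2=\frac{\pi^2}{12}\,\frac{a^2}{1-a^2},\qquad
\Delta=\frac{-\log(1-\bar r/\tilde x)}{1-a}.
\]

\begin{proposition}\label{prop:height}
We have $|\E w_n-\mu|\le\Delta$ and $|\sqrt{\Var w_n}-\sigma|\le\Delta$.
With $\mathcal N$ the standard normal distribution function and $C$ an absolute constant,
\[
\sup_t\bigl|\Pr(w_n\le\mu+\sigma t)-\mathcal N(t)\bigr|\le C\sqrt{1-a}+\Delta/\sigma .
\]
Moreover, $\bar r/h\le((\tilde x+R)/h)^{1/(1-a)}$.
\end{proposition}

If $\tilde x+R<h$, as for the parameters of~\cite{N25}, then $\Delta$ is exponentially small in $1/(1-a)$.
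The proposition then makes the log-normal law of~\cite{N15,N25} quantitative.

\begin{proof}
Extend the stationary process to negative times and iterate~\eqref{eq:w}.
Since $|\log(x_n/\tilde x)|\le(1-a)\Delta$, we obtain $|w_0-Y|\le\Delta$, where
\[
Y=\sum_{k\ge0}a^k\bigl(a\eta_{-1-k}+a\log h-\log\tilde x\bigr).
\]
The $\eta_n$ are independent, and
\[
\E e^{-t\eta_n}=\E|\sin\vartheta|^t=\frac{\Gamma((1+t)/2)}{\sqrt\pi\,\Gamma(1+t/2)} .
\]
Logarithmic differentiation at $t=0$ gives
\[
\E\eta_n=\log2,\qquad\Var\eta_n=\frac14\Bigl(\frac{\pi^2}2-\frac{\pi^2}6\Bigr)=\frac{\pi^2}{12}.
\]
Hence $Y$ has mean $\mu$ and variance $\sigma^2$.
The Berry--Esseen bound for $Y$ is a constant multiple of $(1-a^2)^{3/2}/(1-a^3)$, which is $O(\sqrt{1-a})$.
The first three inequalities follow.
The last follows from $\bar r\le(\tilde x+R)(\bar r/h)^a$.
\end{proof}

\subsection{Origin of the empirical correction}
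The variance formula in Eq.~(17) of~\cite{N25} has $\pi/\sqrt{12}$ in place of $\pi^2/12$.
That number is the standard deviation of $\eta_n$ rather than its variance.
When the correct $\sigma^2$ is inserted into the estimator in Eq.~(21) of~\cite{N25}, the result is
\[
\tilde a=\Bigl(1+\frac{\sqrt{12}}\pi\,\frac{1-a^2}{a^2}\Bigr)^{-1/2}.
\]
The ratio $(1-\tilde a)/(1-a)$ is about $1.07$ at $a=0.8$ and $1.09$ at $a=0.9$, and it tends to $\sqrt{12}/\pi\approx1.10$ as $a\to1$.
This accounts for the relation $1-\tilde a\approx1.08(1-a)$ fitted in~\cite{N25} on that range.

\subsection{A consistent estimator}
The variance method is accurate only when $\Delta$ is small.
The following procedure has no such restriction.
As in~\cite{N25}, it uses the observed radii and the known center $\tilde x$.
\begin{enumerate}
\item Compute $Y_n=w_{n+1}+\log\bigl(\frac12(\tilde x+\sqrt{\tilde x^2-r_n^2}\,)\bigr)$ for $0\le n<N$.
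\item Fit the line $Y_n\approx\hat a\,w_n+\hat c$ by least squares.
\item Put $\hat h=\frac12\exp(\hat c/\hat a)$.
\end{enumerate}

\begin{proposition}\label{prop:est}
For the deterministic PRV map satisfying~\eqref{eq:trap}, with any $a\in(0,1)$, we have $(\hat a,\hat h)\to(a,h)$ in probability in the limit of Corollary~\ref{cor:avg}.
\end{proposition}

\begin{proof}
For $0\le r<\tilde x$,
\[
\frac1{2\pi}\int_0^{2\pi}\log(\tilde x+r\cos\vartheta)\,d\vartheta=\log\frac{\tilde x+\sqrt{\tilde x^2-r^2}}2 .
\]
Hence~\eqref{eq:w} gives $\E[Y_n\mid w_n]=aw_n+a\log(2h)$ exactly for the R-PRV process.
Also $\Var w_n>0$, since $w_n$ has a density.
The least squares coefficients are continuous functions of the time averages of $w_n$, $w_n^2$, $Y_n$ and $w_nY_n$.
Corollary~\ref{cor:avg} applies to all four.
\end{proof}

\section{Conclusions}\label{sec:concl}
This study derived the randomized description of homoclinic bursting from the deterministic PRV map, without excluding any large value of the twist.
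The description holds for all time when $a<1/2$, and up to time $b^\gamma$, for any $\gamma$ with $(2a-1)\gamma<1$, when $a\ge1/2$.
It yields height statistics with error bounds and a consistent estimator of $(a,h)$.

The results have limits.
The bound $b_0$ is not explicit and depends on $a$.
Thus the value $b=100$ used in~\cite{N25} is not certified, and the log-normal law is obtained by letting $b\to\infty$ before $a\to1$.
For $\tilde x/h=1/2$ we verified the trapping condition only for $a\ge0.55$, so the all-time theorem concerns smaller ratios $\tilde x/h$.
We do not know whether that theorem extends to $a=1/2$, or to most large $b$ when $a>1/2$, nor whether the exponent $1/(2a-1)$ is optimal.

\end{document}
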